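\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Stationary state of the SEP with births and deaths]
{The stationary state of the SEP with births and deaths: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Masi, Presutti, Tsagkarogiannis and Vares showed that the stationary
correlation functions of the symmetric simple exclusion process with current
reservoirs converge uniformly to products of a linear profile. We give a short,
self-contained proof which does not go through the time evolution, and which
yields a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the current reservoirs of De Masi, Presutti,
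Tsagkarogiannis and Vares, \cite{DPTVjsp}, \cite{DPTVpro}, \cite{DPTVstat}.
In their model the contents of neighboring sites of
$\La_N=[-N,N]\cap\mathbb Z$ are exchanged at rate $N^2/2$. A current is forced
through the system by two mechanisms, each attempted at rate $Nj/2$: one fills
the last hole among the $K$ rightmost sites, the other removes the first
particle among the $K$ leftmost sites. When $K\ge2$ the boundary rates are
nonlinear and the equations for the correlation functions do not close.

\smallskip

The main theorem of \cite{DPTVstat} says that, as $N\to\infty$, the correlation
functions of the invariant measure converge uniformly to products of a linear
profile $\rho^*$. Its proof rests on the bounds for truncated correlations of
\cite{DPTVpro} (sharpened in \cite{BGT}), on the hydrodynamic limit of
\cite{DPTVjsp}, and on the relaxation of the limit equation, which is obtained
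from attractiveness and Brownian local times. Erignoux, Gon\c calves and Nahum
\cite{EGN} later found a simpler route to the hydrostatic limit, valid for a
larger class of rates, in which the entropy method of \cite{GPV} takes the
place of correlation estimates. That route is still dynamical: it needs
tightness on path space, an energy estimate, uniqueness of weak solutions and
their convergence as $t\to\infty$.

\smallskip

Our goal is to prove the full statement of \cite{DPTVstat}, Theorem
\ref{thm:main} below, without any of these steps. We work at fixed $N$ and test
the invariance of the measure on two kinds of functions: the logarithm of the
measure itself, and the squares of the Fourier modes of the density. The
outside tools needed for the particle system are Pinsker's inequality and the
formula for the Fej\'er kernel.

\smallskip

Both tests have a history. The study of stationary states through their entropy
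production goes back to Eyink, Lebowitz and Spohn \cite{ELS}. Section
\ref{sec:exch} is a stationary version of the moving particle and replacement
lemmas of the entropy method, see \cite{GPV} and \cite[Ch.~5]{KL}; time
dependent replacement lemmas for this model are in \cite{EGN}. Applying the
generator to a quadratic functional of the density is the idea of the $H^{-1}$
method of Chang and Yau \cite{CY}, used for stationary states by Kipnis, Landim
and Olla \cite{KLO}. What we add is the choice of the functional, an $L^2$
distance from $\rho^*$ with Fej\'er weights. For it the bulk and the boundary
contributions have the same sign, so that stationarity forces each of them to
be small.

\section{Model and main results}

Fix $j>0$ and an integer $K\ge1$. For $N\ge K$ let $I_+=\{N-K+1,\dots,N\}$ and
$I_-=-I_+$. The process on $\{0,1\}^{\La_N}$ has generator
\begin{equation}\label{gen}
\begin{split}
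L_Nf(\eta)={}&\frac{N^2}2\sum_{x=-N}^{N-1}\big[f(\eta^{(x,x+1)})-f(\eta)\big]\\
&+\frac{Nj}2\sum_{\pm}\sum_{x\in I_\pm}D_\pm\eta(x)
\big[f(\eta^{(x)})-f(\eta)\big].
\end{split}
\end{equation}
Here $\eta^{(x,y)}$ is $\eta$ with the values at $x$ and $y$ interchanged,
$\eta^{(x)}$ is $\eta$ with the value at $x$ flipped, and, for $x\in I_+$ and
$x\in I_-$ respectively,
\[
D_+\eta(x)=[1-\eta(x)]\prod_{y=x+1}^N\eta(y),\qquad
D_-\eta(x)=\eta(x)\prod_{y=-N}^{x-1}[1-\eta(y)].
\]
We set $D_\pm\eta(x)=0$ for $x\notin I_\pm$.

Exchanges connect all configurations with the same number of particles, a birth
is possible if $\eta(N)=0$, and a death is possible if $\eta(-N)=1$. The chain
is therefore irreducible: it has a unique invariant probability measure
$\mu_N$, and $\mu_N(\eta)>0$ for all $\eta$. Since $L_N$ commutes with the map
\begin{equation}\label{sym}
(S\eta)(x)=1-\eta(-x),
\end{equation}
uniqueness implies that $\mu_N$ is invariant under $S$.

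The macroscopic equation of \cite{DPTVjsp}, \cite{DPTVstat} is the heat
equation $\partial_t\rho=\frac12\partial_r^2\rho$ on $(-1,1)$, with
$\partial_r\rho=j(1-\rho^K)$ at $r=1$ and $\partial_r\rho=j(1-(1-\rho)^K)$ at
$r=-1$. It is understood in the integral form
\begin{equation}\label{macro}
\begin{split}
\rho(r,t)={}&\int_{-1}^1P_t(r,r')\rho(r',0)\,dr'
+\frac j2\int_0^t\Big\{P_s(r,1)\big(1-\rho(1,t-s)^K\big)\\
&\qquad-P_s(r,-1)\big(1-(1-\rho(-1,t-s))^K\big)\Big\}\,ds,
\end{split}
\end{equation}
where $P_t$ is the heat kernel of $\frac12\partial_r^2$ on $[-1,1]$ with
Neumann conditions. A stationary solution is a measurable solution with values
in $[0,1]$ which does not depend on $t$.

The function $a\mapsto a+ja^K$ is strictly increasing on $[0,1]$. It is smaller
than $j+\frac12$ at $a=\frac12$ and larger at $a=1$. We may thus define
$\alpha\in(\frac12,1)$, $J$ and $\rho^*$ by
\begin{equation}\label{alpha}
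\alpha(1+j\alpha^{K-1})=j+\frac12,\qquad J=j(1-\alpha^K),\qquad
\rho^*(r)=Jr+\frac12 .
\end{equation}
Note that $\rho^*(1)=1-\rho^*(-1)=\alpha$. Let $\La_N^{k,\ne}$ be the set of
$k$-tuples of distinct sites of $\La_N$.

\begin{thm}\label{thm:main}
For every integer $k\ge1$ there is $C=C(j,K,k)$ such that for all $N\ge K$
\begin{equation}\label{main}
\max_{(x_1,\dots,x_k)\in\La_N^{k,\ne}}
\Big|\mu_N\Big(\prod_{i=1}^k\eta(x_i)\Big)-\prod_{i=1}^k\rho^*(x_i/N)\Big|
\le CN^{-1/14}.
\end{equation}
Moreover $\rho^*$ is the unique stationary solution of \eqref{macro}.
\end{thm}

Theorem 2.2 of \cite{DPTVstat} is this statement with $o(1)$ on the right hand
side of \eqref{main}. We do not claim that the exponent is sharp.

\smallskip

The proof has two steps. In Section \ref{sec:exch} we show that, inside a
correlation function, $\eta(x)$ can be replaced by a local average $u(x)$. In
Section \ref{sec:profile} we show that $u(x)$ is close to $\rho^*(x/N)$ in
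$L^2(\mu_N)$.

\medskip
\noindent{\bf Notation.} We write $\mu=\mu_N$ and
\[
M=2N+1,\qquad n=\lceil N^{2/7}\rceil,\qquad \delta=N^{-1/7},
\]
so that $n\le N$, $n^{-1/2}\le\delta$ and $n^3/N\le8\delta$. The constants $C$,
and those implicit in $O(\cdot)$, depend only on $j$, on $K$ and on the number
of factors in the product at hand.

\section{Exchangeability properties}\label{sec:exch}

Since births and deaths are slower than exchanges, $\mu$ is almost invariant
under the exchange of two sites at distance $o(N)$.

\begin{lemma}\label{lem:swap}
For all $x,y\in\La_N$ and all $f:\{0,1\}^{\La_N}\to[0,1]$,
\[
\big|\mu\big(f(\eta^{(x,y)})\big)-\mu(f)\big|\le2\sqrt{jK|x-y|/N}.
\]
\end{lemma}

\noindent{\bf Proof.} For positive probability measures $\mu,\nu$ on a finite
set let $H(\mu|\nu)=\sum_\eta\mu(\eta)\log[\mu(\eta)/\nu(\eta)]\ge0$.
Pinsker's inequality \cite[Lemma 11.6.1]{CT} states that
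$|\mu(f)-\nu(f)|\le\sqrt{H(\mu|\nu)/2}$ whenever $0\le f\le1$. Let
$H_z=H(\mu|\nu_z)$, where $\nu_z(\eta)=\mu(\eta^{(z,z+1)})$. The identity
$\mu(L_N\log\mu)=0$ reads
\[
\frac{N^2}2\sum_{z=-N}^{N-1}H_z=\frac{Nj}2\sum_\pm\sum_{z\in I_\pm}
\sum_\eta\mu(\eta)D_\pm\eta(z)\log\frac{\mu(\eta^{(z)})}{\mu(\eta)} .
\]
As $\log t\le t$ and $0\le D_\pm\eta(z)\le1$, each of the $2K$ sums over $\eta$
is at most $1$. Hence $\sum_zH_z\le2jK/N$.

Let $x<y$. The transposition of $x$ and $y$ is a product of transpositions
$(z,z+1)$, $x\le z<y$, each used at most twice. We apply Pinsker's inequality
to one transposition at a time, and then Cauchy--Schwarz:
\[
\big|\mu\big(f(\eta^{(x,y)})\big)-\mu(f)\big|
\le2\sum_{z=x}^{y-1}\sqrt{H_z/2}\le2\sqrt{jK(y-x)/N}.
\]
This is the claim. \qed

\medskip

We next define the local average. Let
$\Delta g(x)=\sum_{y\in\La_N:|y-x|=1}[g(y)-g(x)]$ be the discrete Neumann
Laplacian, a symmetric operator. From now on $m$ ranges over the integers with
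$|m|<n$. Put
\[
\theta_x=\frac\pi M\Big(N+\frac12-x\Big),\qquad e_m(x)=\cos(m\theta_x),
\qquad w_m=1-\frac{|m|}n .
\]
This formula gives $e_m(N+1)=e_m(N)$ and $e_m(-N-1)=e_m(-N)$, so on all of
$\La_N$
\begin{equation}\label{eigen}
\frac{N^2}2\Delta e_m=-\la_me_m,\qquad
\la_m=2N^2\sin^2\frac{\pi m}{2M}\ge\frac29\,m^2 .
\end{equation}
In particular $\sum_{y\in\La_N}e_m(y)=0$ for $m\ne0$. We define
\begin{equation}\label{defu}
p(x,y)=\frac1M\sum_mw_me_m(x)e_m(y),\qquad
u(x)=\sum_{y\in\La_N}p(x,y)\eta(y).
\end{equation}
Then $\sum_yp(x,y)=1$. Also $p(-x,-y)=p(x,y)$, because
$\theta_{-x}=\pi-\theta_x$. In terms of the Fej\'er kernel
\[
\Phi(t)=\sum_mw_m\cos(mt)=\frac{\sin^2(nt/2)}{n\sin^2(t/2)}\in[0,n]
\]
we have $2Mp(x,y)=\Phi(\theta_x-\theta_y)+\Phi(\theta_x+\theta_y)$. Since
$\theta_x,\theta_y\in(0,\pi)$,
\[
\sin\frac{\theta_x+\theta_y}2\ge\Big|\sin\frac{\theta_x-\theta_y}2\Big|
\ge\frac{|x-y|}M,
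\]
and therefore
\begin{equation}\label{pbound}
0\le p(x,y)\le\min\Big\{\frac nM,\ \frac M{n|x-y|^2}\Big\}.
\end{equation}
Thus $p(x,\cdot)$ is a probability and $0\le u(x)\le1$. Separating the terms
with $|x-y|\le M/n$ from the others, we also get
\begin{equation}\label{moment}
\sum_yp(x,y)\sqrt{\frac{|x-y|}N}
\le\sqrt{\frac M{nN}}+\frac{2M}{n\sqrt N}\sum_{d>M/n}d^{-3/2}
\le\frac C{\sqrt n}\le C\delta .
\end{equation}

\begin{lemma}\label{lem:repl}
Let $1\le k\le\ell$ and $(x_1,\dots,x_k)\in\La_N^{k,\ne}$. Let
$z_1,\dots,z_\ell\in\La_N$, not necessarily distinct, satisfy $|z_i-x_i|\le K$
for $i\le k$. Then
\[
\mu\Big(\prod_{i=1}^k\eta(x_i)\prod_{i=k+1}^\ell u(z_i)\Big)
=\mu\Big(\prod_{i=1}^\ell u(z_i)\Big)+O(\delta).
\]
\end{lemma}

\noindent{\bf Proof.} We replace $\eta(x_i)$ by $u(z_i)$ for $i=1,\dots,k$ in
turn. At step $i$ let $F$ be the product of the other $\ell-1$ factors. If
$y\notin\{x_1,\dots,x_k\}$, the exchange of $x_i$ and $y$ does not affect the
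factors of $F$ of type $\eta$, and by \eqref{pbound} it changes each factor of
type $u$ by at most $n/M$. Lemma \ref{lem:swap} with $f=F\eta(x_i)$ then gives
\[
\big|\mu\big(F\eta(x_i)\big)-\mu\big(F\eta(y)\big)\big|
\le C\sqrt{\frac{|x_i-y|}N}+\frac{\ell n}M
\le C\sqrt{\frac{|z_i-y|}N}+C\delta .
\]
Now average over $y$ with the weights $p(z_i,y)$. The $k$ excluded sites have
total weight at most $kn/M=O(\delta)$, so \eqref{moment} yields
$\mu(F\eta(x_i))=\mu(Fu(z_i))+O(\delta)$. \qed

\section{The macroscopic profile}\label{sec:profile}

We begin with the last assertion of Theorem \ref{thm:main}. It identifies the
limit and plays no role in the proof of \eqref{main}. The check that $\rho^*$
is a solution is the one in \cite{DPTVstat}.

\begin{prop}\label{prop:stat}
The function $\rho^*$ is the only stationary solution of \eqref{macro}.
\end{prop}

\noindent{\bf Proof.} Differentiating in $t$ and integrating by parts in $r'$
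one finds
\begin{equation}\label{linear}
r=\int_{-1}^1P_t(r,r')\,r'\,dr'
+\frac12\int_0^t\big\{P_s(r,1)-P_s(r,-1)\big\}\,ds .
\end{equation}
Multiplying by $J$ and adding $\frac12$, we see that $\rho^*$ solves
\eqref{macro}.

Conversely, let $\rho$ be a stationary solution. Integrating \eqref{macro} over
$r$ shows that $j(1-\rho(1)^K)$ and $j(1-(1-\rho(-1))^K)$ have a common value
$a$. In particular $\rho(1)+\rho(-1)=1$. By \eqref{linear}, the function
$g(r)=\rho(r)-ar$ satisfies $g=P_tg$ for all $t$. Letting $t\to\infty$ we find
that $g$ is constant, and $g(1)+g(-1)=1$ gives $g=\frac12$. Finally
$\rho(1)=\frac12+j(1-\rho(1)^K)$, so that $\rho(1)=\alpha$ and $a=J$. \qed

\medskip

We now show that the local averages concentrate on this profile. The proof
imitates the following identity for smooth solutions of the macroscopic
equation, which we record only as a guide. With $b_+=\rho(1,t)$ and
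$b_-=1-\rho(-1,t)$,
\[
-\frac d{dt}\int_{-1}^1(\rho-\rho^*)^2dr
=\int_{-1}^1\big[\partial_r(\rho-\rho^*)\big]^2dr
+j\sum_\pm(b_\pm-\alpha)(b_\pm^K-\alpha^K),
\]
and every term on the right is nonnegative.

\begin{thm}\label{thm:L2}
For all $x\in\La_N$,
\[
\mu\Big(\big[u(x)-\rho^*(x/N)\big]^2\Big)\le C\delta .
\]
\end{thm}

\noindent{\bf Proof.} Let $\zeta(x)=\eta(x)-\rho^*(x/N)$ and
\[
Y_m=\frac1M\sum_{x\in\La_N}e_m(x)\zeta(x),\qquad
v(x)=\sum_mw_me_m(x)Y_m=\sum_{y\in\La_N}p(x,y)\zeta(y).
\]
All these variables are bounded by $1$ in absolute value. Since
$|\rho^*(x/N)-\rho^*(y/N)|\le C\sqrt{|x-y|/N}$, \eqref{moment} gives
\begin{equation}\label{uv}
v(x)=u(x)-\rho^*(x/N)+O(\delta).
\end{equation}
It thus suffices to prove that $\mu(v(x)^2)\le C\delta$.

\smallskip
\noindent{\it Stationarity of $Y_m^2$.} The discrete Laplacian of
$x\mapsto\rho^*(x/N)$ equals $\mp J/N$ at $x=\pm N$ and vanishes elsewhere.
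Hence
\begin{equation}\label{Lzeta}
\begin{split}
L_N\zeta(x)=\frac{N^2}2\Delta\zeta(x)
&+\frac N2\big[jD_+\eta(x)-J\mathbf 1_{x=N}\big]\\
&-\frac N2\big[jD_-\eta(x)-J\mathbf 1_{x=-N}\big].
\end{split}
\end{equation}
The sums $\sum_xD_\pm\eta(x)$ telescope, and $J=j(1-\alpha^K)$. The two square
brackets therefore sum over $x$ to $-jB_+$ and $-jB_-$ respectively, where
\[
B_+=\prod_{x\in I_+}\eta(x)-\alpha^K,\qquad
B_-=\prod_{x\in I_-}[1-\eta(x)]-\alpha^K .
\]
As $|e_m(x+1)-e_m(x)|\le\pi n/M$, we have $e_m(x)=e_m(\pm N)+O(n/N)$ on
$I_\pm$. From \eqref{Lzeta} and \eqref{eigen} we then obtain
\begin{equation}\label{LY}
L_NY_m=-\la_mY_m-\frac{jN}{2M}\big[e_m(N)B_+-e_m(-N)B_-\big]+O(n/N).
\end{equation}

The difference $L_N(Y_m^2)-2Y_mL_NY_m$ is the sum, over all transitions, of the
rate times the squared increment of $Y_m$. Exchanges have total rate $N^3$ and
change $Y_m$ by at most $\pi n/M^2$. Births and deaths have total rate at most
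$jN$ and change $Y_m$ by at most $1/M$. So the difference is $O(n^2/N)$, and
$\mu(L_N(Y_m^2))=0$ implies
\[
\mu(Y_mL_NY_m)=O(n^2/N).
\]
We insert \eqref{LY}, multiply by $w_m$ and sum over $m$. Calling
$\mathcal E=\sum_mw_m\la_m\,\mu(Y_m^2)\ge0$, we get
\[
\mathcal E+\frac{jN}{2M}\,\mu\big(v(N)B_+-v(-N)B_-\big)=O(n^3/N).
\]
The map $S$ of \eqref{sym} turns $\zeta(x)$ into $-\zeta(-x)$, hence $v(N)$
into $-v(-N)$, and it turns $B_+$ into $B_-$. The two boundary terms thus have
the same expectation, and
\begin{equation}\label{energy}
\mathcal E+\frac{jN}M\,\mu\big(v(N)B_+\big)=O(\delta).
\end{equation}

\smallskip
\noindent{\it The sign of the boundary term.} Let $U=u(N)$, so that
$v(N)=U-\alpha+O(\delta)$ by \eqref{uv}. We apply Lemma \ref{lem:repl} to the
$K$ sites of $I_+$, with all $z_i=N$, once with $\ell=K+1$ and once with
$\ell=K$. This gives
\[
\mu\big(v(N)B_+\big)=\mu\big((U-\alpha)(U^K-\alpha^K)\big)+O(\delta).
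\]
Since $U\ge0$,
\[
(U-\alpha)(U^K-\alpha^K)\ge\alpha^{K-1}(U-\alpha)^2
=\alpha^{K-1}v(N)^2+O(\delta).
\]
As $N/M\ge\frac13$ and $\alpha>\frac12$, it follows from \eqref{energy} that
\begin{equation}\label{small}
\mathcal E+\mu\big(v(N)^2\big)\le C\delta .
\end{equation}

\smallskip
\noindent{\it From the boundary to the bulk.} Because $e_0$ is constant,
$|v(x)-v(N)|\le2\sum_{m\ne0}w_m|Y_m|$. By Cauchy--Schwarz and \eqref{eigen},
\[
\mu\big([v(x)-v(N)]^2\big)\le4\,\mathcal E\sum_{m\ne0}\frac{w_m}{\la_m}
\le C\mathcal E .
\]
Together with \eqref{small}, this proves $\mu(v(x)^2)\le C\delta$. \qed

\section{Proof of Theorem \ref{thm:main}}

Let $(x_1,\dots,x_k)\in\La_N^{k,\ne}$. Lemma \ref{lem:repl}, with $\ell=k$ and
$z_i=x_i$, replaces $\prod_i\eta(x_i)$ by $\prod_iu(x_i)$ with an error
$O(\delta)$. Since $u$ and $\rho^*$ take values in $[0,1]$,
\[
\Big|\mu\Big(\prod_{i=1}^k\eta(x_i)\Big)-\prod_{i=1}^k\rho^*(x_i/N)\Big|
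\le C\delta+\sum_{i=1}^k\mu\big(|u(x_i)-\rho^*(x_i/N)|\big).
\]
By Theorem \ref{thm:L2} the right hand side is at most
$C\sqrt\delta=CN^{-1/14}$, with $C$ independent of the sites. This is
\eqref{main}, and the remaining assertion is Proposition \ref{prop:stat}. \qed

\end{document}
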